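\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Per}{\mathrm{Per}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\begin{frontmatter}

\title{On uniform expansion from periodic points of $\mathrm{C}^1$ local diffeomorphisms:\\ a short proof of Dai's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai proved that if a $\mathrm{C}^1$ local diffeomorphism of a closed manifold expands its periodic points nonuniformly, then it expands their closure uniformly. We give a direct, elementary proof of his full theorem, with an explicit constant, by cutting one forward orbit at its record times and taking a shortest path in a finite graph.
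\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Throughout, $M^n$ is a closed Riemannian manifold of dimension $n\ge1$ with distance $d$, and
\[
f\colon M^n\rightarrow M^n
\]
is a $\mathrm{C}^1$ local diffeomorphism. We write $\Per(f)$ for its set of periodic points, $\Lambda$ for the closure of $\Per(f)$, and $\Omega(f)$ for its nonwandering set.

\subsection{Motivation}\label{sec1.1}

Expansion is often known first along periodic orbits, and one would like to deduce uniform expansion on $\Lambda$. The criteria of \cite{AAS,Cao} require information about all invariant measures, and a measure on $\Lambda$ is not known in advance to be a limit of periodic measures. Dai~\cite{Dai} overcame this difficulty by adapting to noninvertible maps a delicate part of Ma\~n\'e's proof of the stability conjecture~\cite{Man}. We show that a counting argument can replace this machinery.

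\subsection{Basic concepts}\label{sec1.2}

The co-norm of a linear isomorphism $A$ is $\|A\|_{\co}=\min_{\|v\|=1}\|Av\|=\|A^{-1}\|^{-1}$. Put
\[
\varphi(x)=\log\|D_xf\|_{\co},\qquad H=\max_{M^n}|\varphi|,\qquad S_k(x)=\sum_{j=0}^{k-1}\varphi(f^j(x)),
\]
with $S_0=0$. The function $\varphi$ is continuous. Since the co-norm is supermultiplicative,
\begin{equation}\label{eq:conorm}
\|D_xf^k\|_{\co}\ge \exp S_k(x).
\end{equation}
The \emph{minimal Lyapunov exponent} $\lambda_{\min}(\mu,f)$ of an ergodic probability measure $\mu$ is the $\mu$-almost sure limit of $\frac1k\log\|D_xf^k\|_{\co}$.

\begin{definition}
Let $\lambda>0$. The map $f$ is \emph{nonuniformly expanding on $\Per(f)$ with indicator $\lambda$} if $\limsup_{k\to\infty}S_k(p)/k\ge\lambda$ for every $p\in\Per(f)$. Equivalently,
\begin{equation}\label{eq:hyp}
S_T(q)\ge\lambda T\qquad\text{whenever } f^T(q)=q,\ T\ge1.
\end{equation}
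\end{definition}

Periods are never required to be minimal.

\subsection{Main result and outline}\label{sec1.3}

\begin{Mthm}[Dai]\label{thm1}
Suppose that $f$ is nonuniformly expanding on $\Per(f)$ with indicator $\lambda$.
\begin{description}
\item[(1)] For every $\gamma\in(0,\lambda)$ there is $C>0$ such that
\[
\|(D_xf^k)v\|\ge Ce^{k\gamma}\|v\|\qquad\text{for all } x\in\Lambda,\ v\in T_xM^n,\ k\ge1.
\]
\item[(2)] If $\mu$ is ergodic and $\lambda_{\min}(\mu,f)>0$, then $\mathrm{supp}(\mu)\subseteq\Lambda$ and $\lambda_{\min}(\mu,f)\ge\lambda$.
\item[(3)] If $\Per(f)$ is dense in $\Omega(f)$, then \textup{(1)} holds with $M^n$ in place of $\Lambda$.
\end{description}
\end{Mthm}

This contains \cite[Theorem~1]{Dai}, which asserts the same conclusions for some positive rate. Our proof also gives a formula for the constant $C$ in (1); see \eqref{eq:main}. It depends only on $M^n$, $\lambda$, $\gamma$, $H$ and the modulus of continuity of $\varphi$.

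Before \cite{Dai}, results of this kind had been obtained under a shadowing assumption~\cite{COP} and for generic maps~\cite{Cas}. Dai's proof of (1) follows Ma\~n\'e's Theorem~II-1 in \cite{Man}. It uses the natural extension, the Pliss lemma~\cite{Pli}, three lemmas of Ma\~n\'e on obstructions and $(t,\gamma)$-sets, an induction over a long list of expansion rates, and the shadowing theory of Liao and Gan~\cite{Liao,Gan}. His proof of (2) uses a refinement of the subadditive ergodic theorem, and that of (3) uses an ergodic criterion of Ma\~n\'e.

The earlier argument closest to ours is Sambarino's sketch \cite[Theorem~3.5]{Sam} of a version of Ma\~n\'e's theorem for homoclinic classes of diffeomorphisms; see also \cite{BGY}. He marks on each periodic orbit the points whose whole past is expanding, and supposes that the gaps between marks are unbounded along a sequence of orbits. By the Pliss lemma, long gaps expand weakly. After passing to a subsequence along which both ends of the gaps converge, he closes a very long gap of one orbit with a fixed piece of another, using Liao--Gan shadowing. The plan of bounding gaps by closing them up is therefore already in \cite{Sam}.

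Our simplification is to measure the return journey by its \emph{number of pieces}, whatever its duration. Cut a forward orbit at the record times of $S_j(x)-j\gamma$. The sum of $\varphi-\gamma$ over each resulting block lies in $[0,H]$, however long the block is. View the blocks as edges between $N$ small cells partitioning $M^n$. All but finitely many blocks lie on a cycle with at most $N$ edges, and along such a cycle the sum of $\varphi-\gamma$ is at most $NH$. A periodic orbit follows the cycle, so \eqref{eq:hyp} bounds its duration.

This argument needs no backward orbits, no sequence of periodic orbits, no Pliss lemma and no proof by contradiction. It applies to nonperiodic orbits too, so one construction gives both (1) and (2). Apart from basic facts on manifolds, we use only the contraction principle and, for (2), the theorems of Birkhoff and Poincar\'e.

The separate ingredients are classical. Record times underlie the usual proof of the Pliss lemma. They are the hyperbolic times of \cite{ABV}, where the contraction of inverse branches at such times is proved. That contraction is used to study periodic points in \cite{COP,Oli}, and (2) is in the spirit of Katok's closing lemma~\cite{Kat}. Short cycles in finite graphs are a familiar source of periodic orbits, for example in \cite{BQ}. For (3) we use Birkhoff's bound on the time an orbit spends away from the nonwandering set \cite[Chapter~VII]{Bir}.

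Section~\ref{sec2} contains a closing lemma and the cutting procedure. They are combined in Section~\ref{sec3}, and Theorem~\ref{thm1} is deduced in Section~\ref{sec4}. The closing lemma is proved in Section~\ref{sec5}. Hypothesis \eqref{eq:hyp} is used only in Section~\ref{sec4}.

\section{Quasi-expanding strings}\label{sec2}

A \emph{string} $(x,k)$, with $k\ge1$, is the orbit segment $x,f(x),\dots,f^k(x)$. It is \emph{$\gamma$-quasi-expanding} if
\[
S_{k-j}(f^j(x))\ge(k-j)\gamma\qquad\text{for }0\le j<k.
\]

\subsection{Closing a cycle of strings}\label{sec2.1}

The following lemma is a variant of \cite[Theorem~2.1]{Dai}. We prove it directly from the contraction principle in Section~\ref{sec5}.

\begin{lemma}\label{lem:close}
Let $0<\varepsilon<\gamma$. There is $\delta>0$, depending only on $M^n$, $\varepsilon$, $\gamma$, $H$ and the modulus of continuity of $\varphi$, with the following property. Let $(x_1,k_1),\dots,(x_m,k_m)$ be $\gamma$-quasi-expanding strings with $d(f^{k_i}(x_i),x_{i+1})\le\delta$ for $1\le i\le m$, where $x_{m+1}=x_1$. Put $T=k_1+\dots+k_m$. Then there is a point $q=f^T(q)$ such that
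\[
d(f^j(q),f^j(x_1))\le\varepsilon\quad(0\le j\le k_1)
\qquad\text{and}\qquad
S_T(q)\le\sum_{i=1}^mS_{k_i}(x_i)+\varepsilon T.
\]
\end{lemma}

\subsection{Cutting an orbit at its record times}\label{sec2.2}

Given $\gamma>0$ and $x\in M^n$, write $s_j=S_j(x)-j\gamma$ for $j\ge0$. Then
\begin{equation}\label{eq:step}
s_{j+1}-s_j=\varphi(f^j(x))-\gamma\le H.
\end{equation}

\begin{lemma}\label{lem:cut}
If $\sup_js_j=+\infty$, then there are integers $0=t_0<t_1<\cdots$ such that, for all $i\ge0$,
\[
s_{t_i}=\max_{0\le j\le t_i}s_j\qquad\text{and}\qquad s_{t_{i+1}}\le s_{t_i}+H.
\]
\end{lemma}

\begin{proof}
Let $t_{i+1}$ be the first $t>t_i$ with $s_t\ge s_{t_i}$. Then $s_j\le s_{t_i}\le s_{t_{i+1}}$ for $t_i\le j<t_{i+1}$. The first assertion follows by induction. The second follows from \eqref{eq:step} with $j=t_{i+1}-1$.
\end{proof}

We call the strings $(f^{t_i}(x),\,t_{i+1}-t_i)$ the \emph{blocks} of $x$. By the lemma, every block $(y,k)$ is $\gamma$-quasi-expanding and satisfies
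\begin{equation}\label{eq:block}
S_k(y)\le k\gamma+H.
\end{equation}

\section{A shortest-path argument}\label{sec3}

The next statement holds for every $\mathrm{C}^1$ local diffeomorphism $f$.

\begin{theorem}\label{thm:cycle}
Let $0<\varepsilon<\gamma$, take $\delta$ from Lemma~\ref{lem:close}, and partition $M^n$ into finitely many cells of diameter at most $\delta$. Let $N$ be the number of cells. Let $x\in M^n$ be such that $s_j=S_j(x)-j\gamma$ is unbounded above. Then for every sufficiently large $j$ there are $T\ge1$ and a point $q=f^T(q)$ such that
\begin{description}
\item[(a)] $d(q,f^j(x))\le\varepsilon$;
\item[(b)] $S_T(q)\le(\gamma+\varepsilon)T+NH$;
\item[(c)] $s_j\ge s_t-TH$ for all $0\le t\le j$.
\end{description}
\end{theorem}

\begin{proof}
Form a directed multigraph whose vertices are the cells. Its edges are the blocks of $x$: the $i$-th block is an edge $e_i$ from the cell of $f^{t_i}(x)$ to the cell of $f^{t_{i+1}}(x)$. Thus $e_0,e_1,e_2,\dots$ is an infinite walk. Each vertex has at most one last visit. So for all but at most $N$ indices $i$, the walk later returns to the initial vertex of $e_i$.

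If $j$ is large, the index $i$ with $t_i\le j<t_{i+1}$ is not exceptional. There is then a directed path, possibly empty, from the terminal vertex of $e_i$ to its initial vertex. A shortest such path repeats no vertex, so it has at most $N-1$ edges. Hence $e_i$ is the first edge of a cycle of at most $N$ blocks. Let $T$ be the sum of the lengths of these blocks.

Each block of the cycle ends in the cell where the next begins, so Lemma~\ref{lem:close} applies. Together with \eqref{eq:block}, it gives a point $q'=f^T(q')$ which follows the block $e_i$ within $\varepsilon$ and satisfies
\[
S_T(q')\le\gamma T+NH+\varepsilon T.
\]
The point $q=f^{j-t_i}(q')$ therefore satisfies (a) and (b). Finally $t_{i+1}-j\le T$, so for $t\le j$, Lemma~\ref{lem:cut} and \eqref{eq:step} give $s_t\le s_{t_{i+1}}\le s_j+TH$. This is (c).
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

In this section we assume \eqref{eq:hyp}.

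\subsection{Proof of statement (1)}\label{sec4.1}

Fix $\gamma\in(0,\lambda)$ and $0<\varepsilon<\min\{\gamma,\lambda-\gamma\}$, and take $N$ as in Theorem~\ref{thm:cycle}. Let $p$ have period $\tau$ and let $k\ge1$. For $x=p$ we have $s_{\ell\tau}\ge\ell\tau(\lambda-\gamma)\to+\infty$, so Theorem~\ref{thm:cycle} applies at $j=\ell\tau+k$ for large $\ell$. By \eqref{eq:hyp} and (b),
\[
\lambda T\le(\gamma+\varepsilon)T+NH,\qquad\text{that is,}\qquad T\le\frac{NH}{\lambda-\gamma-\varepsilon}.
\]
By periodicity and (c), $S_k(p)-k\gamma=s_j-s_{\ell\tau}\ge-TH$. Since $S_k$ is continuous and $N$ does not depend on $p$ or $k$, we obtain
\begin{equation}\label{eq:main}
S_k(x)\ge k\gamma+\log C\quad(x\in\Lambda,\ k\ge1),
\qquad\text{where}\quad
C=\exp\Bigl(-\frac{NH^2}{\lambda-\gamma-\varepsilon}\Bigr).
\end{equation}
Now (1) follows from \eqref{eq:conorm}.\qed

\subsection{Proof of statement (2)}\label{sec4.2}

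The functions $\frac1\ell\log\|D_xf^\ell\|_{\co}$ are uniformly bounded and converge $\mu$-almost everywhere to $\lambda_{\min}(\mu,f)>0$. So for some iterate $g=f^\ell$, the function $\psi(x)=\log\|D_xg\|_{\co}$ has positive integral. Fix $0<\gamma<\int\psi\,d\mu$.

The measure $\mu$ is $g$-invariant, though perhaps not $g$-ergodic. By Birkhoff's ergodic theorem, the averages $\frac1k\sum_{j<k}\psi(g^j(x))$ converge almost everywhere to a function with the same integral as $\psi$. Their limit thus exceeds $\gamma$ on a set $A$ of positive measure. By Poincar\'e's recurrence theorem, almost every $x\in A$ is the limit of a subsequence of $(g^j(x))_{j\ge0}$.

Take such an $x$ and any $\varepsilon\in(0,\gamma)$. Theorem~\ref{thm:cycle}(a), applied to $g$, shows that $g^j(x)$ is within $\varepsilon$ of a point of $\Per(g)=\Per(f)$ for all large $j$. Since $x$ is recurrent and $\varepsilon$ is arbitrary, $x\in\Lambda$. Hence $\mu(\Lambda)>0$. As $f(\Lambda)\subseteq\Lambda$ and $\mu$ is $f$-ergodic, $\mu(\Lambda)=1$, so the closed set $\Lambda$ contains $\mathrm{supp}(\mu)$. Statement (1), with rates tending to $\lambda$, now gives $\lambda_{\min}(\mu,f)\ge\lambda$.\qed

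\subsection{Proof of statement (3)}\label{sec4.3}

Here $\Lambda=\Omega(f)$. Fix $\gamma\in(0,\lambda)$. By \eqref{eq:main} for a rate in $(\gamma,\lambda)$, there is $\ell\ge1$ with $S_\ell>\ell\gamma$ on $\Omega(f)$. The compact set $K=\{x:S_\ell(x)\le\ell\gamma\}$ then consists of wandering points. Cover it by finitely many, say $R$, open sets $V$ with $f^j(V)\cap V=\varnothing$ for all $j\ge1$. An orbit visits each $V$ at most once, so it visits $K$ at most $R$ times.

Given $x\in M^n$ and $k\ge1$, split the sum $\sum_{j<k}(\varphi(f^j(x))-\gamma)$ into consecutive groups of $\ell$ terms and one shorter remainder. A full group has positive sum unless it starts at a point of $K$. Every group, and the remainder, has sum at least $-\ell(H+\gamma)$. Therefore
\[
S_k(x)\ge k\gamma-(R+1)\ell(H+\gamma),
\]
and (3) follows from \eqref{eq:conorm}.\qed

\section{Appendix: proof of the closing lemma}\label{sec5}

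\begin{proof}[Proof of Lemma~\ref{lem:close}]
Choose $r\in(0,\varepsilon]$ so small that every closed ball $B(y)$ of radius $r$ is a geodesically convex disc, and that
\begin{equation}\label{eq:r}
|\varphi(u)-\varphi(v)|\le\varepsilon\qquad\text{whenever } d(u,v)\le e^Hr.
\end{equation}
Put $\theta=e^{\varepsilon-\gamma}<1$ and $\delta=(1-\theta)r$.

\smallskip
\emph{One iterate.} Since $M^n$ is compact, $f$ is a covering map. So for each $x$ there is a $\mathrm{C}^1$ inverse branch $h_x\colon B(f(x))\to M^n$ of $f$ with $h_x(f(x))=x$. Its derivative at $z$ has norm $\exp(-\varphi(h_x(z)))\le e^H$, whence $d(h_x(z),x)\le e^Hr$. By \eqref{eq:r}, this norm is in fact at most $e^{\varepsilon-\varphi(x)}$. Convexity of the ball gives
\[
\Lip(h_x)\le e^{\varepsilon-\varphi(x)}.
\]

\emph{One string.} Let $(x,k)$ be $\gamma$-quasi-expanding and put $y=f^k(x)$. Starting from the identity $G_k$ of $B(y)$, define $G_j=h_{f^j(x)}\circ G_{j+1}$ for $j=k-1,\dots,0$. Inductively, $G_j(y)=f^j(x)$ and
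\[
\Lip(G_j)\le\exp\bigl((k-j)\varepsilon-S_{k-j}(f^j(x))\bigr)\le\theta^{k-j}.
\]
Thus $G_j$ maps $B(y)$ into $B(f^j(x))$, which ensures that the next composition is defined. The map $G=G_0$ is $\theta$-Lipschitz, sends $y$ to $x$, and satisfies $f^j\circ G=G_j$. In particular, for $z\in B(y)$,
\begin{equation}\label{eq:follow}
f^k(G(z))=z\qquad\text{and}\qquad d\bigl(f^j(G(z)),f^j(x)\bigr)\le r\quad(0\le j\le k).
\end{equation}

\emph{A cycle of strings.} Let $G^{(i)}$ be the map $G$ of the string $(x_i,k_i)$. Put $y_i=f^{k_i}(x_i)$ and $y_0=y_m$. For $z\in B(y_i)$,
\[
d(G^{(i)}(z),y_{i-1})\le d(G^{(i)}(z),x_i)+d(x_i,y_{i-1})\le\theta r+\delta=r.
\]
So $G^{(i)}$ maps $B(y_i)$ into $B(y_{i-1})$, and $G^{(1)}\circ\dots\circ G^{(m)}$ is a contraction of $B(y_m)$ into itself. Let $q$ be its fixed point. By \eqref{eq:follow}, $f^T(q)=q$, and the orbit of $q$ follows the $m$ strings in turn within distance $r\le\varepsilon$. Summing \eqref{eq:r} over the $T$ iterates gives the bound on $S_T(q)$.
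\end{proof}

\end{document}
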